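\documentclass[conference]{IEEEtran}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Visit}{\textsc{Visit}}

\begin{document}

\title{A Short Proof of the Tamo--Barg Bounds for Codes with Multiple Recovering Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a locally recoverable code with availability $t$, each symbol can be
computed from any one of $t$ small disjoint sets of other symbols. Tamo and
Barg bounded the rate and the minimum distance of these codes. We give a short
proof of both bounds, valid for linear and nonlinear codes over any alphabet.
It consists of one observation about orderings of the coordinates, applied to
a random ordering for the rate and to a depth-first ordering for the distance.
\end{abstract}

\section{Introduction}
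A storage system that uses a locally recoverable (LRC) code can rebuild a lost
symbol by reading only a few others. If this can be done in several disjoint
ways, then several requests for the same symbol can be served at once. This
note concerns the cost of that property in rate and distance.

Let $Q$ be an alphabet of size $q\ge2$, let $n,k,r,t$ be positive integers,
and write $[n]=\{1,\dots,n\}$. Throughout, $\cC\subseteq Q^n$ is a code with
$q^k$ codewords and minimum Hamming distance $d$.

\medskip
\noindent{\sc Definition:} A set $R\subseteq[n]\setminus\{v\}$ is a
{\em recovering set} for the coordinate $v$ if any two codewords that agree on
$R$ also agree at $v$. We call $\cC$ an $(n,k,r,t)$ {\em LRC code} if every
coordinate has $t$ pairwise disjoint recovering sets of size at most $r$.
\medskip

For $t=1$ the basic restrictions are $k/n\le r/(r+1)$ and
$d\le n-k-\lceil k/r\rceil+2$; see \cite{GHSY,PD}. Tamo and Barg extended both
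of them to all $t$.

\begin{theorem}[Tamo and Barg \cite{TB}]\label{thm:main}
Every $(n,k,r,t)$ LRC code satisfies
\begin{equation}\label{eq:rate}
  \frac kn\le\frac1{\prod_{j=1}^t\big(1+\frac1{jr}\big)}
\end{equation}
and
\begin{equation}\label{eq:dist}
  d\le n-\sum_{i=0}^t\Big\lfloor\frac{k-1}{r^i}\Big\rfloor .
\end{equation}
\end{theorem}

The theorem also appears in the journal paper \cite{TBF}. Its proof was
adapted, with the same outline, to recovering sets of unequal sizes in
\cite{BT} and to overlapping recovering sets in \cite{KDPF}. For linear codes,
sharper distance bounds are given in \cite{BK,KF}. Those arguments work in the
dual code and take a rate bound such as \eqref{eq:rate} as an input. Here we
give a self-contained proof of Theorem~\ref{thm:main} in its full generality.

\medskip
\noindent{\sc Remarks:}

\noindent 1. {\sc On the proof of} \eqref{eq:rate}. The use of a random
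ordering is taken from \cite{TB}, and our argument streamlines the one given
there. The method is familiar from the probabilistic proof of the Caro--Wei
bound \cite{AS}. The same product occurs in the Caro--Tuza bound for
hypergraphs \cite{CT}, and \cite[Thm.~3.1]{DMS} identifies it with the
probability that we need. Both \cite{DMS} and \cite{TB} compute this
probability by inclusion--exclusion and a binomial identity. We use instead
the standard device of conditioning on the last element, which produces the
factors one by one. The colored graph, the cycle argument and the iterative
decoding of \cite{TB} are replaced by a look at the first place where two
codewords differ.

\smallskip
\noindent 2. {\sc On the proof of} \eqref{eq:dist}. This is the main
simplification. The proof in \cite{TB} defines a closure operation and builds
sets of large expansion ratio by an induction over subgraphs. It then combines
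such sets according to the base-$r$ digits of $k-1$, and evaluates the total
by a second induction. We keep one idea from it: while working toward a
coordinate, do not use recovering sets that contain that coordinate. We apply
this rule in a single depth-first search, interrupt the search, and count the
coordinates at each depth. The $t+1$ depths give the $t+1$ terms of the sum in
\eqref{eq:dist}, so closures, expansion ratios and digits are not needed.

\smallskip
\noindent 3. {\sc On the hypotheses.} The size of the code enters only through
the inequality $|\cC|>q^{k-1}$. Hence both bounds hold with
$k=\lceil\log_q|\cC|\rceil$ when $|\cC|$ is not a power of $q$. In the proof
of \eqref{eq:dist}, disjointness serves only to ensure that each coordinate
has a recovering set of size at most $r$ avoiding any given set of fewer than
$t$ coordinates. This weaker assumption therefore suffices for
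\eqref{eq:dist}.

\section{Bounding the Rate of LRC Codes}

\subsection{The free coordinates of an ordering}
Given a linear ordering of $[n]$, call a coordinate $v$ {\em free} if no
recovering set for $v$ lies entirely before $v$. Both bounds rest on the
following variant of the argument behind the Singleton bound.

\begin{lemma}\label{lem:free}
In every ordering there are at least $k$ free coordinates, and at most $n-d$
coordinates precede the $k$th free coordinate.
\end{lemma}

\begin{IEEEproof}
The first coordinate at which two distinct codewords differ is free, because
they agree on every set that lies before it. Thus a codeword is determined by
its values at the free coordinates, and there must be at least $k$ of these.

Since $|\cC|>q^{k-1}$, some two distinct codewords agree at the first $k-1$
free coordinates. Their first difference is then at the $k$th free coordinate
or later, and they agree in at most $n-d$ places.
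\end{IEEEproof}

\subsection{Proof of the rate bound \eqref{eq:rate}}
Order $[n]$ uniformly at random. Fix a coordinate $v$ with disjoint recovering
sets $R_1,\dots,R_t$ of size at most $r$. For $J\subseteq[t]$, let $E_J$ be
the event that each $R_j$ with $j\in J$ has an element after $v$. We show by
induction on $s=|J|$ that
\[
  \Pr(E_J)\le p_s:=\prod_{j=1}^s\frac{jr}{jr+1}.
\]
For $s=0$ we have $p_0=1$. For $s\ge1$, condition on the last element $u$ of
the set $T=\{v\}\cup\bigcup_{j\in J}R_j$. If $u=v$, which has probability
$1/|T|$, then $E_J$ fails. If $u\in R_j$, then $E_J$ reduces to
$E_{J\setminus\{j\}}$. By disjointness this event depends only on the relative
order of $T\setminus R_j$, which is still uniform given $u$. As $|T|\le sr+1$,
\[
  \Pr(E_J)\le\Big(1-\frac1{|T|}\Big)p_{s-1}\le\frac{sr}{sr+1}\,p_{s-1}=p_s .
\]

If $v$ is free, then $E_{[t]}$ occurs. The expected number of free coordinates
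is therefore at most $np_t$, and by Lemma~\ref{lem:free} it is at least $k$.
This is \eqref{eq:rate}. \hfill$\blacksquare$

\section{Bounding the Minimum Distance of LRC Codes: Proof of \eqref{eq:dist}}
By Lemma~\ref{lem:free}, it is enough to find an ordering whose $k$th free
coordinate comes late. We write the coordinates into a list using the
recursive procedure below. Its second argument $P$ is the set of coordinates
whose visits are still in progress when the visit of $v$ begins. We call $|P|$
the {\em depth} of $v$.

\medskip
\noindent$\Visit(v,P)$:
\begin{enumerate}
\item If $|P|<t$, choose a recovering set $R$ for $v$ with $|R|\le r$ and
$R\cap P=\emptyset$, and for each $u\in R$ in turn, call
$\Visit(u,P\cup\{v\})$ unless $u$ is already listed. If $|P|=t$, skip this
step.
\item Append $v$ to the list.
\end{enumerate}
\medskip

\noindent Start from the empty list and, as long as some coordinate $v$ is
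unlisted, call $\Visit(v,\emptyset)$. The next lemma is verified at the end of
the section.

\begin{lemma}\label{lem:search}
The procedure visits and lists each coordinate exactly once. In the resulting
ordering, every free coordinate has depth $t$.
\end{lemma}

\medskip
{\em Proof} of the distance bound \eqref{eq:dist}:
Let $w$ be the $k$th free coordinate of this ordering, and consider the moment
just before $w$ is appended. Let $m_j$ be the number of coordinates of depth
$j$ whose visits have begun by then. The first $k$ free coordinates have depth
$t$, and each visit directly starts at most $r$ others, so
\[
  m_t\ge k,\qquad m_{j+1}\le r\,m_j\quad(0\le j<t).
\]
Hence $m_{t-i}\ge k/r^i>\lfloor(k-1)/r^i\rfloor$ for $0\le i\le t$.

Exactly one visit is in progress at each of the depths $0,\dots,t$, the
deepest being that of $w$. All the other visits that have begun are finished.
The number of coordinates listed before $w$ is therefore
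\[
  \sum_{i=0}^t(m_{t-i}-1)\ \ge\ \sum_{i=0}^t\Big\lfloor\frac{k-1}{r^i}\Big\rfloor .
\]
By Lemma~\ref{lem:free}, this number is at most $n-d$. \hfill$\blacksquare$

\medskip
{\em Proof} of Lemma~\ref{lem:search}:
The set $R$ in Step~1 exists because fewer than $t$ coordinates cannot meet
$t$ disjoint sets. When Step~1 starts a visit of $u$, every coordinate visited
earlier is either listed or in $P\cup\{v\}$. But $u$ is unlisted and belongs
to $R$, which is disjoint from $P\cup\{v\}$, so $u$ is new. A visit of depth
$0$ is also to a new coordinate, since at that time every visited coordinate
is listed. Thus no coordinate is visited twice, and the procedure ends with
each coordinate listed once. Finally, a coordinate of depth less than $t$ is
listed after all the elements of its chosen set $R$, so it is not free.
\hfill$\blacksquare$

\end{document}
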